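\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Distinct collapsed limits of closed flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every closed flat manifold other than the circle and the $2$-torus collapses to two flat orbifolds of positive dimension that are not affinely equivalent, and that the number two is optimal in each dimension. This extends a theorem of Bettiol, Derdzinski, Mossa, and Piccione from odd dimensions to all dimensions. The main step is a strengthening of the reducibility theorems of Hiss--Szczepa\'nski and Lutowski.
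\end{abstract}
\maketitle

\section{Introduction}

Flat metrics of bounded diameter on a closed manifold may degenerate to a space of lower dimension. Such Gromov--Hausdorff limits are flat orbifolds \cite{BDP}; those of $3$-manifolds are listed in \cite{BDP}, with corrections in \cite{ElMir}. Bettiol, Derdzinski, Mossa, and Piccione \cite{BDMP} described collapsed limits as leaf spaces of foliations, and asked how many different ones a given flat manifold has. In this paper, we find the minimum of this number in every dimension.

Write a closed flat $n$-manifold as $M_\pi=\R^n/\pi$, where $\pi$ is a Bieberbach group with lattice $L_\pi$ and holonomy group $H_\pi$. The action of $H_\pi$ on $V_\pi=L_\pi\otimes\Q$ is the \emph{rational holonomy representation}, which is defined in the same way for compact flat orbifolds. We fix a decomposition into $\Q$-irreducible summands,
\begin{equation}\label{eq:dec}
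V_\pi=V_1\oplus\dots\oplus V_s .
\end{equation}
A \emph{nontrivial collapsed limit} of $M_\pi$ is a compact Gromov--Hausdorff limit of a sequence of flat metrics on $M_\pi$ whose dimension is neither $0$ nor $n$. We denote by $c(M_\pi)$ the number of affine equivalence classes of such limits.

By \cite[Thm.~C]{BDMP}, one has $c(M_\pi)\ge2$ if $n\geq3$ is odd. The proof compares dimensions of irreducible summands, and applies unless $s=2$ and $\dim V_1=\dim V_2$, see \cite[Prop.~7.2]{BDMP}. We use a finer invariant. Two rational representations $\rho\colon G\to\GL(V)$ and $\rho'\colon G'\to\GL(V')$ of finite groups are \emph{similar} if $T\rho(G)T^{-1}=\rho'(G')$ for some linear isomorphism $T\colon V\to V'$. Our first main result removes all restrictions on the dimension:

\begin{mainthm}\label{thm:A}
Every closed flat manifold $M_\pi$ of dimension $n\ge2$, other than the $2$-torus, has two nontrivial collapsed limits whose rational holonomy representations are not similar. In particular, $c(M_\pi)\ge2$. For every $n\ge2$, there is a closed flat $n$-manifold with $c(M_\pi)=2$.
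\end{mainthm}

The circle and the $2$-torus have $c=0$ and $c=1$, so they must be excluded. The case left open in \cite{BDMP} occurs in arbitrarily large dimensions, and the two limits in Theorem~\ref{thm:A} cannot always be told apart by their dimension:

\begin{mainthm}\label{thm:B}
For every prime $p\ge5$, there is a closed flat manifold of dimension $2p(p-1)$ all of whose nontrivial collapsed limits have dimension $p(p-1)$.
\end{mainthm}

Suppose that $H_\pi$ is nontrivial. Hiss and Szczepa\'nski \cite{HS} proved that $s\ge2$, and Lutowski \cite{Lut} proved that the summands in \eqref{eq:dec} are not all isomorphic. This is not enough for Theorem~\ref{thm:A}, since nonisomorphic summands may be similar. For instance, $V_\pi$ is the sum of the three nontrivial characters of $\Z_2^2$ if $M_\pi$ is the Hantzsche--Wendt $3$-manifold. We show that this phenomenon is very restricted:

\begin{mainthm}\label{thm:C}
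Let $\pi$ be a Bieberbach group with nontrivial holonomy group. If the summands $V_1,\dots,V_s$ are pairwise similar, then $H_\pi$ is a $p$-group for some prime $p$, and at least $p+1$ of the summands are pairwise nonisomorphic.
\end{mainthm}

The number $p+1$ is optimal for every $p$, see Remark~\ref{rem:sharp}. Besides Theorem~\ref{thm:A}, this yields a lower bound for $c(M_\pi)$ that grows with $s$, and is twice the bound $s-1$ attained by tori:

\begin{mainthm}\label{thm:D}
If the closed flat manifold $M_\pi$ is not a torus, then
\[
c(M_\pi)\ge 2s-2,
\]
except possibly when $H_\pi$ is a $p$-group and the summands $V_i$ are pairwise similar and fall into at least $p+1$ isomorphism classes. For every $s\ge2$, equality holds for some manifold outside this exceptional case.
\end{mainthm}

The proof of Theorem~\ref{thm:C} follows the plan of \cite{HS,Lut}: one distinguishes abelian from nonabelian normal subgroups of $H_\pi$, and treats the latter with principal blocks and Brauer trees. We use the result of \cite{HS} on characters of simple groups (Theorem~\ref{thm:HS} below), so Theorems~\ref{thm:A}, \ref{thm:C}, and \ref{thm:D} depend on the classification of finite simple groups. Two further ingredients are needed. Since the $V_i$ may have different kernels, we construct a normal subgroup that has the same image in all of them. We then compare the Brauer trees at two primes, to show that a single character of a simple factor must meet the conditions imposed by all primes.

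Section~\ref{sec:prelim} collects the results that we quote, and Section~\ref{sec:simple} contains two lemmas on simple groups. Theorem~\ref{thm:C} is proved in Section~\ref{sec:similar}. In Section~\ref{sec:collapse}, we identify the limits of arbitrary sequences of flat metrics, and derive the lower bounds in Theorems~\ref{thm:A} and~\ref{thm:D}. The examples in Section~\ref{sec:examples} show that these bounds are attained, and prove Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notations}
We use the following terminology.
\begin{enumerate}[\rm (i)]
\item A \emph{constituent} of a character, or of a representation in characteristic zero, is an absolutely irreducible character occurring in it.
\item An irreducible character is \emph{orthogonal} if its Frobenius--Schur indicator is $1$, i.e., if its representation preserves a nondegenerate symmetric bilinear form. This property is invariant under Galois conjugation.
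\item Simple groups are finite, and may have prime order. A \emph{power} of $S$ is a group isomorphic to $S^m$ for some $m\ge0$.
\end{enumerate}

\subsection{Bieberbach groups}\label{sub:bieb}
The absence of torsion in $\pi$ is used in two ways. First, the class $\alpha\in H^2(H_\pi,L_\pi)$ of the extension $\pi$ has nonzero restriction to every subgroup of prime order \cite[Thm.~III.2.1]{Charlap}. Second, every $A\in H_\pi$ fixes a nonzero vector of $V_\pi$. Indeed, if $1\ne\gamma\in\pi$ has linear part $A$, then $\gamma^{|H_\pi|}$ is a nonzero translation that commutes with $\gamma$.

\subsection{Leaf spaces}
Let $V'\subset V_\pi$ be a subrepresentation, and let $W\subset\R^n$ be its real span. The translates of $W$ project to a foliation $\mathcal F_W$ of $M_\pi$ with compact leaves. We write $\mathcal O(V')=M_\pi/\mathcal F_W$ for its leaf space.

\begin{theorem}[{\cite[Thm.~A and Cor.~4.14]{BDMP}}]\label{thm:BDMP}
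The group $\pi$ acts on $\R^n/W\cong W^\perp$ through a crystallographic group, whose orbit space is isometric to $\mathcal O(V')$. This flat orbifold is a Gromov--Hausdorff limit of flat metrics on $M_\pi$, and its rational holonomy representation is similar to $V_\pi/V'$.
\end{theorem}

Compact flat orbifolds are \emph{affinely equivalent} if an affine isomorphism conjugates their crystallographic groups. Their rational holonomy representations are then similar \cite[Prop.~2.4]{BDMP}. A Riemannian orbifold is determined by its underlying metric space \cite{Lange}, so the affine class of a collapsed limit is well defined. The affine class of $\mathcal O(V')$ is the same for all $H_\pi$-invariant inner products on $\R^n$.

\subsection{Principal blocks and Brauer trees}\label{sub:blocks}
Let $S$ be a nonabelian simple group, and let $p$ be a prime dividing $|S|$. Let $\K$ be a sufficiently large finite extension of $\Q_p$, with ring of integers $R$ and residue field $\Bbbk$. A bar denotes reduction from $R$ to $\Bbbk$. Characters over $\K$ are identified with complex characters by choosing an embedding into $\K$ of the field of $|S|$-th roots of unity. Consider the beginning of a minimal projective resolution of the trivial $RS$-module,
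\begin{equation}\label{eq:res}
0\longrightarrow\Omega\longrightarrow P_1\stackrel{d}{\longrightarrow}P_0\longrightarrow R\longrightarrow0 .
\end{equation}
Define $\psi_p$ and $\theta_p$ to be the characters of $\im d$ and $\Omega$, respectively. Thus $P_0$ affords $1_S+\psi_p$, and $P_1$ affords $\psi_p+\theta_p$. The module $P_0$ is self-dual, so $\psi_p$ is real-valued. Since $\Hom_S(P_1,\Bbbk)=H^1(S,\Bbbk)=0$, the character $1_S$ occurs in neither $\psi_p$ nor $\theta_p$.

For an irreducible character $\chi$, we write
\[
\chi\prec\psi_p,\qquad\text{respectively}\qquad \chi\prec\theta_p,
\]
if some Galois conjugate of $\chi$ is a constituent of $\psi_p$, respectively $\theta_p$. These relations do not depend on the chosen embedding. By uniqueness of \eqref{eq:res}, they are preserved when $\chi$ is composed with an automorphism of $S$. Either relation implies that $\chi$ lies in the principal $p$-block, because that block contains all terms of \eqref{eq:res} and is Galois invariant.

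We call $p$ a \emph{cyclic prime} if the Sylow $p$-subgroups of $S$ are cyclic. Such a prime is odd, by Burnside's normal complement theorem. The principal $p$-block is then described by its Brauer tree, with the following properties; see \cite[Ch.~VII]{Feit} and \cite[Ch.~V]{Alperin}.
\begin{itemize}
\item[(T1)] The edges are the simple $\Bbbk S$-modules in the block. The vertices partition the irreducible characters in the block, and at most one vertex, called \emph{exceptional}, carries more than one character. We identify each vertex with the sum of its characters. Complex conjugation permutes the vertices.
\item[(T2)] Each irreducible character at a vertex reduces modulo $p$ to the sum of the edges at that vertex. The projective cover of an edge affords the sum of its two ends. In particular, the trivial edge joins the leaf $1_S$ to $\psi_p$.
\item[(T3)] Let $\phi_0=\Bbbk,\phi_1,\dots,\phi_{v-1}$ be the edges at $\psi_p$ in their cyclic order, and let $t$ be the number of constituents of $\psi_p$. Then $\overline P_0$ is uniserial, and its composition factors are $\phi_0,\dots,\phi_{v-1}$, repeated $t$ times, followed by $\phi_0$.
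\end{itemize}
Here $v\ge2$, since $H^1(S,\Bbbk)=0$. Hence $P_1$ is the projective cover of $\phi_1$, and $\theta_p$ is the end of $\phi_1$ other than $\psi_p$. In other words, $1_S,\psi_p,\theta_p$ are the first three vertices of Green's walk around the tree \cite{Green}. The vertex $\theta_p$ is the one marked $\Theta$ in \cite[Sec.~3]{Lut}, where the next result is stated in terms of positions on the tree.

\begin{theorem}[{Hiss--Szczepa\'nski \cite[Sec.~3]{HS}}]\label{thm:HS}
A nonabelian simple group $S$ has no irreducible character $\chi$ that lies in the principal $p$-block for every prime $p$ dividing $|S|$, and satisfies $\chi\prec\theta_p$ for every cyclic prime $p$.
\end{theorem}

\section{Orthogonal characters of simple groups}\label{sec:simple}

In this section, $S$ is a nonabelian simple group, and we keep the notation of Subsection~\ref{sub:blocks}. We begin with a standard observation.

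\begin{remark}\label{rem:forms}
Let $p$ be odd, and let $P$ be an indecomposable self-dual $RS$-lattice. Since $\End_S(P)$ is local, either the symmetric or the alternating part of a unimodular invariant bilinear form on $P$ is unimodular. The resulting form is nondegenerate on each real-valued constituent of multiplicity one. Therefore, if one such constituent is orthogonal, then the form is symmetric and all such constituents are orthogonal. This applies to $P_0$, which contains $1_S$ exactly once.
\end{remark}

\begin{lemma}\label{lem:tree}
Let $p$ be a cyclic prime, and suppose that $\theta_p$ has an orthogonal constituent $\vartheta$. Then every constituent $\eta$ of $\psi_p$ is orthogonal, and
\begin{equation}\label{eq:gap}
\vartheta(1)-\eta(1)=-1\qquad\text{or}\qquad\vartheta(1)-\eta(1)\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Complex conjugation fixes $\vartheta$, and hence the vertex $\theta_p$. So the projective module $P_1$ has a real-valued character, which implies that $P_1$ and $\phi_1$ are self-dual. On the other hand, (T3) and the self-duality of $\overline P_0$ give $\phi_1^*\cong\phi_{v-1}$. Thus $v=2$.

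By (T2), we have $\eta(1)=1+\dim\phi_1$, while $\vartheta(1)-\dim\phi_1$ is the sum of the dimensions of the remaining edges at $\theta_p$, if any. These are nontrivial simple modules, so each has dimension at least $3$. Indeed, $S$ is perfect and has even order, while the only involution in $\mathsf{SL}_2(\Bbbk)$ is central. This proves \eqref{eq:gap}.

If $t=1$, then $\eta=\psi_p$ is orthogonal by Remark~\ref{rem:forms}. Assume $t>1$, so that $\psi_p$ is the exceptional vertex and $\theta_p=\vartheta$. By Remark~\ref{rem:forms}, both $P_0$ and $P_1$ carry unimodular invariant symmetric forms. Let $d^*\colon P_0\to P_1$ be the adjoint of $d$, and consider the self-adjoint endomorphism $y=dd^*$ of $P_0$.

The sequence \eqref{eq:res} remains exact after reduction. Hence $\ker\overline{d^*}$ has dimension one, and $\ker\overline d=\overline\Omega$. The only composition factor that $\overline\Omega$ shares with $\overline P_0$ is $\phi_1$, and it occurs once in $\overline\Omega$. So $\im\overline{d^*}\cap\ker\overline d$ has length at most $1$, and $\ker\overline y$ has length at most $2$. As $\overline P_0$ has length $2t+1$, it follows that $\overline y^{\,t}\ne0$. Moreover, $\overline y$ is nilpotent, being a nonsurjective endomorphism of an indecomposable module.

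Consequently, $1,y,\dots,y^t$ are linearly independent. They span $\End_S(\K\otimes P_0)$, which has dimension $t+1$, so all elements of this algebra are self-adjoint. This holds in particular for the projections onto the irreducible summands of $\K\otimes P_0$. These summands are therefore mutually perpendicular, and the symmetric form is nondegenerate on each of them.
\end{proof}

The next lemma supplies the orthogonal character needed to apply Lemma~\ref{lem:tree}.

\begin{lemma}\label{lem:ell}
There is a prime $\ell$ dividing $|S|$ such that all constituents of $\psi_\ell$ are orthogonal.
\end{lemma}

\begin{proof}
If a subgroup $K\subset S$ has order prime to $\ell$, then the permutation module $R[S/K]$ is projective, and has $P_0$ as a summand. It thus suffices to find $\ell$ and $K$ for which the permutation character has only orthogonal constituents. We use the classification of finite simple groups.

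\emph{Alternating groups.} For $S=A_m$, $m\ge5$, let $K$ be the stabilizer of a subset with $a=\lceil m/2\rceil$ elements. Bertrand's postulate gives a prime $a<\ell\le m$, which does not divide $|K|$. The permutation character is a sum of restrictions of irreducible characters of the symmetric group, labeled by partitions with at most two rows. These are afforded by rational representations, and remain irreducible on $A_m$ because none of the partitions is self-conjugate.

\emph{Groups of Lie type, other than the Tits group.} Let $K$ be a Borel subgroup. The algebra $\End_S(\R[S/K])$ is an Iwahori--Hecke algebra with positive parameters, and hence is split over $\R$, see \cite[Sec.~8.4 and Thm.~9.3.5]{GP}. So all constituents are orthogonal. If $S$ is defined over $\F_q$, then every prime divisor of $|K|$ divides $q(q^2-1)$, or $q(q^3-1)$ in type ${}^3D_4$. The order formulas and Zsigmondy's theorem give a prime $\ell$ dividing $|S|$ but not $|K|$, except possibly for $S=\mathsf{PSL}_2(q)$. In that case, take an odd prime divisor of $q+1$. If there is none, then $|K|=q(q-1)/2$ is odd, and we take $\ell=2$.

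\emph{The remaining groups.} The data used here can be found in \cite{Atlas}. For $S=McL$, take $\ell=11$ and $K=U_4(3)$. The permutation character has three constituents, of degrees $1$, $22$, and $252$, each of which is therefore afforded by a rational representation. For all other groups, the following table gives a prime $\ell$ that divides $|S|$ exactly once, and such that elements of order $\ell$ are conjugate to their inverses:
\[
\begin{array}{r|l}
\ell & S\\ \hline
5 & M_{11},\ M_{12},\ M_{22},\ M_{23},\ M_{24},\ J_1,\ J_3,\ J_4,\ O'N\\
7 & J_2,\ HS,\ Suz,\ Co_2,\ Co_3,\ HN,\ Ru,\ Ly,\ Fi_{22},\ Fi_{23}\\
13& Co_1,\ Th,\ Fi_{24}',\ B,\ {}^2F_4(2)'\\
17& He,\ M
\end{array}
\]
Let $\eta$ be a constituent of $\psi_\ell$. On elements of order prime to $\ell$, we have $\eta=\psi_\ell/t$ by (T2), so $\eta$ is real there. If $g\in S$ has $\ell$-part $x\ne1$, then the centralizer of $x$ has a normal $\ell$-complement, and Brauer's second and third main theorems give $\eta(g)=\eta(x)\in\R$. Thus $\eta$ is real-valued, and hence orthogonal by Remark~\ref{rem:forms}.
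\end{proof}

\section{Holonomy representations with similar summands}\label{sec:similar}

In this section, we prove Theorem~\ref{thm:C}. We write $H=H_\pi$, $L=L_\pi$, and $V=V_\pi$, and assume that $H\ne1$ and that $V_1,\dots,V_s$ are pairwise similar. This means that there are a rational vector space $U$, an irreducible finite group $G\subset\GL(U)$, and epimorphisms
\[
\rho_i\colon H\longrightarrow G,\qquad 1\le i\le s,
\]
such that $V_i$ is isomorphic to $U$ with $H$ acting through $\rho_i$. Since $V$ is faithful, we have $\bigcap_i\ker\rho_i=1$ and $G\ne1$.

\subsection{A common normal subgroup}
An arbitrary minimal normal subgroup of $H$ may act trivially on some of the $V_i$. We use the following substitute.

\begin{lemma}\label{lem:normal}
There are a simple group $S$, and nontrivial normal subgroups $N\subset H$ and $N_0\subset G$ that are powers of $S$, such that $\rho_i(N)=N_0$ for all $i$.
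\end{lemma}

\begin{proof}
Let $S$ be simple. Quotients of powers of $S$, and subdirect products of finitely many copies of $S$, are powers of $S$. Hence every finite group $X$ has a smallest normal subgroup $O^S(X)$ whose quotient is a power of $S$. This subgroup is characteristic, and $\rho(O^S(X))=O^S(Y)$ for every epimorphism $\rho\colon X\to Y$.

Set $G_0=G$ and $H_0=H$. As long as $G_j\ne1$, choose a simple quotient $S_j$ of $G_j$, and set
\[
G_{j+1}=O^{S_j}(G_j),\qquad H_{j+1}=O^{S_j}(H_j).
\]
By induction, $\rho_i(H_j)=G_j$ for all $i$ and $j$. The groups $G_j$ decrease strictly, so there is $j$ with $G_j\ne1=G_{j+1}$. Then $H_{j+1}\subset\bigcap_i\ker\rho_i=1$, and we may take $S=S_j$, $N=H_j$, and $N_0=G_j$.
\end{proof}

\subsection{Excluding nonabelian factors}
The results of Section~\ref{sec:simple} enter in the next step.

\begin{proposition}\label{prop:abelian}
The simple group $S$ in Lemma~\ref{lem:normal} is abelian.
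\end{proposition}

\begin{proof}
Suppose not, and identify $N=S^m$ and $N_0=S^{m_0}$. Irreducible characters of these groups are outer products of irreducible characters of $S$. Fix a constituent of $U|_{N_0}$, and let $\xi_1,\dots,\xi_r$ be its nontrivial factors, listed with repetitions.

Since $U$ is irreducible over $\Q$, its constituents are Galois conjugate. By Clifford's theorem, the constituents of $U|_{N_0}$ form a single orbit under Galois conjugation and conjugation by $G$. Furthermore, automorphisms of $N_0$ permute its simple factors, and each $\rho_i|_N$ is a projection onto $m_0$ of the factors followed by an isomorphism. Therefore:
\begin{itemize}
\item[$(*)$] The nontrivial factors of every constituent of $V|_N$ are $\xi_1,\dots,\xi_r$, up to order, Galois conjugation, and automorphisms of $S$ applied to each factor.
\end{itemize}

\begin{claim}\label{claim:index}
For each prime $p$ dividing $|S|$, there is an index $j(p)\in\{1,\dots,r\}$ such that $\xi_{j(p)}\prec\theta_p$, and $\xi_j\prec\psi_p$ for all $j\ne j(p)$.
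\end{claim}

To prove the claim, write $N=S\times N'$ with $N'=S^{m-1}$, and set $L_R=R\otimes L$. The extension class $\alpha$ has nonzero restriction to a subgroup of order $p$ in $S$, so its image $\beta$ in $H^2(S,L_R)$ is nonzero. The group $N'$ centralizes $S$, and acts on $H^2(S,L_R)$ through the coefficients. It fixes $\beta$, which is the restriction of a class of $N$. From \eqref{eq:res}, we obtain an $N'$-equivariant surjection
\[
\Hom_S(\Omega,L_R)\longrightarrow H^2(S,L_R).
\]
The outer tensor product $Q=P_0^{\otimes(m-1)}$ is a projective $RN'$-module that maps onto the trivial module $R$, and hence onto $R\beta$. Lifting this map to $\Hom_S(\Omega,L_R)$ gives a nonzero $N$-homomorphism $\Omega\otimes Q\to L_R$. Since $L_R$ is torsion-free, $V|_N$ has a constituent in common with
\[
\theta_p\times(1_S+\psi_p)\times\dots\times(1_S+\psi_p).
\]
The first factor of this constituent occurs in $\theta_p$, and so is nontrivial. Its other nontrivial factors occur in $\psi_p$. Claim~\ref{claim:index} now follows from $(*)$.

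In particular, $r\geq1$, and each $\xi_j$ lies in the principal $p$-block for all $p$ dividing $|S|$. By Theorem~\ref{thm:HS}, there must be cyclic primes $p$ and $q$ with $j(p)\ne j(q)$. The characters $\xi=\xi_{j(p)}$ and $\xi'=\xi_{j(q)}$ then satisfy
\[
\xi\prec\theta_p,\quad \xi'\prec\psi_p,\qquad\text{and}\qquad \xi'\prec\theta_q,\quad \xi\prec\psi_q .
\]
Let $\ell$ be as in Lemma~\ref{lem:ell}. Exchanging $p$ and $q$ if necessary, we may assume $j(\ell)\ne j(p)$. Then $\xi\prec\psi_\ell$, so $\xi$ is orthogonal. Lemma~\ref{lem:tree} at $p$ shows that $\xi'$ is orthogonal, and that $\delta=\xi(1)-\xi'(1)$ equals $-1$ or is at least $2$. We may now apply Lemma~\ref{lem:tree} at $q$, and find that $-\delta$ also equals $-1$ or is at least $2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:abelian}, $N$ is a $p$-group for some prime $p$. The subspace of $U$ fixed by $N_0$ is proper and $G$-invariant, hence zero. Thus $N$ fixes no nonzero vector of $V$. For a prime $q\ne p$, the localization $L_{(q)}$ therefore satisfies $H^i(N,L_{(q)})=0$ for all $i\ge0$. The Lyndon--Hochschild--Serre spectral sequence gives $H^2(H,L_{(q)})=0$, so the order of $\alpha$ is prime to $q$. By Subsection~\ref{sub:bieb}, $H$ has no subgroup of order $q$. Hence $H$ is a $p$-group.

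For a finite $p$-group $X$, consider the series $X^{0}=X$ and $X^{j+1}=[X^j,X]\,(X^j)^p$. It reaches the trivial group, and is preserved by epimorphisms. Choose $j$ with $G^j\ne1=G^{j+1}$. As before, $H^{j+1}=1$, so $Z=H^j$ is central in $H$ and elementary abelian. Its image $G^j=\rho_i(Z)$ has order $p$, because the center of $G$ is cyclic by Schur's lemma.

Thus $Z_i=Z\cap\ker\rho_i$ has index $p$ in $Z$. Elements of $Z\setminus Z_i$ fix no nonzero vector of $V_i$, since their fixed subspaces are proper and $H$-invariant. But every element of $Z$ fixes a nonzero vector of $V$, and so
\[
Z=Z_1\cup\dots\cup Z_s .
\]
A union of at most $p$ subgroups of index $p$ has at most $|Z|-p+1$ elements. Hence at least $p+1$ of the $Z_i$ are distinct, and the corresponding summands are pairwise nonisomorphic.
\end{proof}

\section{Counting collapsed limits}\label{sec:collapse}

\subsection{Lower bounds}
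Theorem~\ref{thm:C} is converted into a statement about collapse as follows.

\begin{proposition}\label{prop:count}
If the summands in \eqref{eq:dec} are not pairwise similar, then $M_\pi$ has $2s-2$ nontrivial collapsed limits, no two of which have similar rational holonomy representations.
\end{proposition}

\begin{proof}
Assume that $V_1$ and $V_2$ are not similar. For $1\le j\le s-1$, consider
\[
V_1\oplus(V_3\oplus\dots\oplus V_{j+1})\qquad\text{and}\qquad V_2\oplus(V_3\oplus\dots\oplus V_{j+1}),
\]
where the sums in parentheses are empty if $j=1$. These are nonzero proper quotients of $V_\pi$. By Theorem~\ref{thm:BDMP}, each is similar to the rational holonomy representation of a nontrivial collapsed limit. Similar representations have the same number of irreducible summands in each similarity class, so no two of these $2s-2$ representations are similar.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:A} and \ref{thm:D}]
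The inequality in Theorem~\ref{thm:D} follows from Theorem~\ref{thm:C} and Proposition~\ref{prop:count}.

Let $M_\pi$ be as in Theorem~\ref{thm:A}. If $s\ge3$, then $\mathcal O(V_1)$ and $\mathcal O(V_1\oplus V_2)$ are nontrivial collapsed limits of different dimensions. If $s\le2$, then $H_\pi\ne1$, since a torus has $s=n$. As $p+1\ge3$ for every prime $p$, Theorem~\ref{thm:C} shows that $s=2$ and that $V_1$ and $V_2$ are not similar. Now Proposition~\ref{prop:count} applies.
\end{proof}

\subsection{Arbitrary sequences of flat metrics}
To bound $c(M_\pi)$ from above, we need to know that the leaf spaces account for all limits. This reduction is outlined in the introduction of \cite{BDMP}, see also \cite[Thm.~A]{BDP}. We include a proof that allows the collapsing directions to vary along the sequence.

\begin{proposition}\label{prop:all}
If a compact metric space $X$ is the Gromov--Hausdorff limit of a sequence of flat metrics on $M_\pi$, then $X$ is a flat orbifold affinely equivalent to $\mathcal O(V')$ for some subrepresentation $V'\subset V_\pi$.
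\end{proposition}

\begin{proof}
By the Bieberbach theorems, we may assume that the $i$-th metric is induced by an $H_\pi$-invariant inner product $g_i$ on $\R^n$. The diameters are bounded by some $D$. The torus $\R^n/L_\pi$ is connected and covered by $|H_\pi|$ closed balls of radius $D$, so its diameter is at most $2|H_\pi|D$. Hence the successive minima $\lambda_1^i\le\dots\le\lambda_n^i$ of $(L_\pi,g_i)$ are bounded. Passing to a subsequence, assume that they converge, and that exactly $e$ of them tend to zero. Set $\lambda_0^i=0$.

Let $V_i'\subset V_\pi$ be spanned by the lattice vectors of $g_i$-length at most $\lambda_e^i$, and let $W_i$ be its real span. Then $V_i'$ is a subrepresentation, of dimension $e$ for large $i$. Every point of $W_i$ is within $\varepsilon_i=e\lambda_e^i$ of $L_\pi\cap W_i$, so the leaves of $\mathcal F_{W_i}$ have diameter at most $\varepsilon_i\to0$. Thus the leaf spaces $\mathcal O(V_i')$, with the metrics induced by $g_i$, also converge to $X$. If $e=n$, then $X$ is a point, and we are done.

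Assume $k=n-e>0$. Let $\Gamma_i$ be the crystallographic group induced by $\pi$ on $\R^n/W_i$, and let $\Lambda_i$ be its lattice. Vectors in $L_\pi\setminus W_i$ have length at least $\lambda_{e+1}^i$, so their images in $\R^n/W_i$ have length at least $\lambda_{e+1}^i-\varepsilon_i$. The image of $L_\pi$ is contained in $\Lambda_i$, and it contains $|H_\pi|\Lambda_i$, because $\gamma^{|H_\pi|}\in L_\pi$ for all $\gamma\in\pi$. Therefore, the lattices $\Lambda_i$ have bounded covolume, and their nonzero vectors have length bounded away from zero.

By Mahler's compactness theorem, after passing to a subsequence, there are identifications $(\R^n/W_i,\Lambda_i)\cong(\R^k,\Z^k)$ under which the inner products $h_i$ induced by $g_i$ converge to an inner product $h$. The holonomy group of $\Gamma_i$ consists of integer matrices preserving $h_i$, whose entries are thus bounded. So we may assume that it is a fixed group $F$. Crystallographic groups with lattice $\Z^k$ and holonomy $F$ are classified, up to conjugation by translations, by the finite group $H^1(F,\R^k/\Z^k)$. Hence we may also assume that all $\Gamma_i$ equal a fixed group $\Gamma$. Then $X$ is isometric to $(\R^k/\Gamma,h)$, which is affinely equivalent to $\mathcal O(V'_i)$ for every $i$ in the subsequence.
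\end{proof}

\section{Flat manifolds with few collapsed limits}\label{sec:examples}

If a finite group acts freely by affine maps on a torus, then the quotient is a closed flat manifold, whose rational holonomy representation is given by the linear parts of these maps. Our examples are built from the following tori. Given a root of unity $\zeta\ne1$ whose order is a power of a prime $p$, let
\[
T_\zeta=(\Z[\zeta]\otimes\R)/\Z[\zeta],
\]
and let $u\in T_\zeta$ be the class of $(1-\zeta)^{-1}$. Then $u$ has order $p$, and $\zeta u=u$.

\subsection{Sharpness of the lower bounds}
We first finish the proofs of Theorems~\ref{thm:A} and \ref{thm:D}.

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Write $n-1=2^am$ with $m$ odd, and let $\zeta$ have order $2^{a+1}$, so that $T_\zeta^m$ has dimension $n-1$. Let $B\subset\F_2^m$ be the group of vectors with coordinate sum zero. With indices modulo $m$, let $B$ act on $T_\zeta^m$ by
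\[
(b\cdot x)_j=(-1)^{b_j}x_j+b_{j+1}u .
\]
A nonzero $b\in B$ is not constant, as $m$ is odd. So $b_j=0$ and $b_{j+1}=1$ for some $j$, and the action is free. For $a=0$ and $m\geq3$, the quotient is a well-known generalized Hantzsche--Wendt manifold, see \cite{Szc}.

The map $\varphi(x)_j=\zeta x_{j+1}$ has finite order and normalizes $B$. It induces an isometry of $T_\zeta^m/B$ for a suitable flat metric; let $M_\pi$ be its mapping torus. Then $V_\pi=\Q\oplus\Q(\zeta)^m$, where the first summand is trivial, and $H_\pi$ is generated by the linear parts of $B$ and $\varphi$.

We claim that $\Q(\zeta)^m$ is irreducible. The $m$ characters $b\mapsto(-1)^{b_j}$ of $B$ are distinct, so an invariant subspace is the sum of its intersections with the $m$ coordinate subspaces. Each intersection is $0$ or $\Q(\zeta)$, because $\varphi^m$ is multiplication by $\zeta^m$, which generates this field. As $\varphi$ permutes the coordinates transitively, the claim follows. Since $\zeta^m\neq1$, the two summands of $V_\pi$ are not isomorphic, and they are its only nonzero proper subrepresentations. Proposition~\ref{prop:all} gives $c(M_\pi)\le2$.
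\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:D}]
Let $M_\pi$ be the mapping torus of $-\mathrm{Id}$ on the torus $T^{s-1}$. Then $V_\pi$ is the sum of a trivial line and $s-1$ copies of the sign representation of $\Z_2$, so we are not in the exceptional case. A subrepresentation is a rational subspace of the sign part, with or without the trivial line added. By Proposition~\ref{prop:all}, each nontrivial collapsed limit is affinely equivalent to the mapping torus of $-\mathrm{Id}$ on $T^j$ with $0\le j\le s-2$, or to $T^j/\{\pm\mathrm{Id}\}$ with $1\le j\le s-1$. Hence $c(M_\pi)=2s-2$.
\end{proof}

From now on, let $\zeta$ have prime order $p$. Given an $\F_p$-vector space $B$ and linear forms $\chi,\tau\colon B\to\F_p$, we denote by $T(\chi,\tau)$ the torus $T_\zeta$ with the $B$-action
\[
b\cdot x=\zeta^{\chi(b)}x+\tau(b)u .
\]
An element $b$ with $\chi(b)=0\ne\tau(b)$ has no fixed point on $T(\chi,\tau)$.

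\begin{remark}\label{rem:sharp}
For each of the $p+1$ lines in $B=\F_p^2$, choose $\chi$ with that line as its kernel, and $\tau$ nonzero on that line. Then $B$ acts freely on the product of the $p+1$ tori $T(\chi,\tau)$, and the quotient has exactly $p+1$ summands, all similar. These manifolds, which go back to Hiller and Sah \cite{HillerSah}, show that Theorem~\ref{thm:C} is sharp.

The exception in Theorem~\ref{thm:D} cannot be dropped either. The Hantzsche--Wendt $3$-manifold is the quotient $T_\zeta^m/B$ constructed for Theorem~\ref{thm:A}, with $a=0$ and $m=3$. Its three summands are nonisomorphic, and are permuted cyclically by $\varphi$. It therefore has $c=2$, whereas $2s-2=4$.
\end{remark}

\subsection{Two summands of equal dimension}
It remains to construct manifolds whose limits are not distinguished by dimension.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $B$ be the additive group of polynomials over $\F_p$ of degree at most $2$. Let $z\in B$ be the constant polynomial $1$, and set $(\sigma f)(x)=f(x+1)$. Since $\sigma^p=\mathrm{Id}$ and $\sigma z=z$, there is a group $E$ of order $p^4$, generated by $B$ and an element $w$, with
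\[
wfw^{-1}=\sigma f\quad(f\in B),\qquad w^p=z .
\]
As $p\ge5$, the sums of $1$, $a$, and $a^2$ over $a\in\F_p$ vanish, so $\sum_{a}\sigma^af=0$ for all $f\in B$. Hence $(fw^j)^p=jz\ne0$ for $0<j<p$. All elements of order $p$ in $E$ thus lie in $B$.

Define linear forms on $B$ by
\[
\chi_1(f)=f'(0),\quad\tau_1(f)=f(0),\qquad\chi_2(f)=f(0),\quad\tau_2(f)=f'(0)+f''(0).
\]
For $i=1,2$, the group $E$ acts affinely on $Y_i=T(\chi_i,\tau_i)^p$ by
\[
(f\cdot y)_a=(\sigma^af)\cdot y_a,\qquad w\cdot(y_0,\dots,y_{p-1})=(y_1,\dots,y_{p-1},z\cdot y_0).
\]
An element $f\in B$ has no fixed point on $Y_1\times Y_2$ if, for some $a\in\F_p$,
\[
f'(a)=0\ne f(a)\qquad\text{or}\qquad f(a)=0\ne f'(a)+f''(a).
\]
A nonzero constant satisfies the first condition, and a polynomial of degree one satisfies the second at its root. If $f$ has degree two, let $a$ be the root of $f'$. Then the first condition holds if $f(a)\ne0$, and the second holds otherwise. No element of order $p$ has a fixed point, so $E$ acts freely. Thus $M_\pi=(Y_1\times Y_2)/E$ is a closed flat manifold of dimension $2p(p-1)$.

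We have $V_\pi=V_1\oplus V_2$, where $V_i$ corresponds to $Y_i$. As a representation of $B$, the space $V_i$ is the sum of $p$ irreducible summands $\Q(\zeta)$, indexed by $a\in\F_p$. Their kernels are $\{f:f'(a)=0\}$ if $i=1$, and $\{f:f(a)=0\}$ if $i=2$. For each $i$, these kernels are distinct, so the $p$ summands are pairwise nonisomorphic. Since $w$ permutes them transitively, $V_i$ is irreducible under $E$. Every nonzero proper subrepresentation of $V_\pi$ therefore has dimension $p(p-1)$, and Proposition~\ref{prop:all} concludes the proof.
\end{proof}

\begin{remark}
In these examples, $V_2$ is faithful and $V_1$ has kernel $\langle z\rangle$. The two limits have holonomy groups of orders $p^4$ and $p^3$, in agreement with Theorem~\ref{thm:A}. Note that Theorem~\ref{thm:A} distinguishes limits as orbifolds. We do not know whether their underlying topological spaces can always be chosen nonhomeomorphic.
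\end{remark}

\end{document}
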